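# Néel order without a threshold and absence of color superfluidity in attractive three-color fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo (QMC) studies of the half-filled attractive three-color Hubbard model have reported two finite critical couplings. Néel order joins the charge density wave (CDW) only beyond a finite interaction anisotropy, and the color superfluid (CSF) survives a finite coupling $U'$ to the third color. We address both statements with rigorous methods. At strong coupling and low temperature, we prove that Néel and CDW orders coexist on the honeycomb, square and $\pi$-flux lattices for every nonzero anisotropy. The Néel order obeys an explicit lower bound that vanishes only at the SU(3) point. We then prove, with no restriction on coupling strength, that any $U'\neq0$ eliminates CSF long-range order on every periodic bipartite lattice, including in the ground state. The critical coupling for this order is therefore exactly zero, which also excludes the long-range-ordered supersolid recently proposed at half filling.

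*Introduction.—* Attractive fermions with three colors can bind into pairs or into trions. Variational and dynamical mean-field studies found a transition between a paired CSF and a trionic phase [1], while mean-field calculations that allow sublattice order favor a density wave on bipartite lattices [2]. The half-filled three-color Hubbard model has now been realized in an optical lattice [3], and QMC simulations support a trionic CDW for SU(3)-symmetric attraction [4].

Li and Wang [5] simulated the honeycomb model with $U_{12}=U$ and $U_{13}=U_{23}=U'$. At $|U|=6t$ and $T=0.1t$ they found Néel order on top of the CDW for $|U'|<5.5t$, and none for $5.5t\le|U'|\le6t$. They also found CSF order up to $|U'|\approx0.175t$. The same Néel onset was later reported on the $\pi$-flux lattice [6]. Most recently, a supersolid with both CSF and CDW orders was reported on the square lattice for $|U'|$ up to about $0.14t$ [7]. All these results are extrapolations from linear sizes of at most 16.

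Much less has been proved. Yoshida and Katsura [8] established CDW order in the attractive SU($N$) model when the two sublattices differ macroscopically in size, which excludes the lattices above. Fauseweh [9] recently ruled out superconductivity in ground states of the half-filled *repulsive* two-component model. That conclusion is false for two attractive components, which can be superfluid at half filling [10].

In this letter we prove two theorems for the attractive three-color model. The first establishes the coexistence of Néel and CDW orders at strong coupling and shows that it has no anisotropy threshold. The second shows that an arbitrarily weak coupling to the third color removes pairing long-range order in every channel.

*Model and method.—* The Hamiltonian is

$$
H=-\sum_{\langle xy\rangle,\alpha}t_{xy}\,(c^\dagger_{x\alpha}c_{y\alpha}+\mathrm{h.c.})+\sum_{x,\alpha<\beta}U_{\alpha\beta}\left(n_{x\alpha}-\tfrac12\right)\left(n_{x\beta}-\tfrac12\right),\tag{1}
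$$

with $U_{12}=-u\le0$ and $U_{13}=U_{23}=-v<0$. The hopping amplitudes are real and nonzero, and they connect the two sublattices $\epsilon_x=\pm1$. We work on tori of linear size $L$ with $N$ sites. The Gibbs state at zero chemical potential is denoted by $\langle\cdot\rangle$, and at $T=0$ it is the average over the ground space. The number of fermions of color $\alpha$ is $N_\alpha$. An operator is called even if it conserves fermion parity.

In terms of $\sigma_{x\alpha}=\epsilon_x(2n_{x\alpha}-1)$, the CDW and Néel order parameters of Ref. [5] are

$$
\begin{aligned}
D&=\tfrac32\langle\hat D^2\rangle^{1/2},&\hat D&=\frac1{3N}\sum_{x,\alpha}\sigma_{x\alpha},\\
m_Q&=\langle\hat m^2\rangle^{1/2},&\hat m&=\frac1{8N}\sum_x(\sigma_{x1}+\sigma_{x2}-2\sigma_{x3}).
\end{aligned}\tag{2}
$$

The first theorem rests on a Peierls argument and an SU(3) Ward identity. The second rests on the Majorana positivity that makes the model free of the sign problem [8,11]. Proofs not given in the main text are in the Supplemental Material (SM) below.

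*Néel and CDW orders without a threshold.—* We begin with the two-site picture of Ref. [5]. Moving color 3 from a trion to an empty neighbor costs the energy $2v$, whereas moving color 1 or 2 costs $u+v$. In a perfect CDW with coordination number $z$ and $|t_{xy}|=t$, the resulting off-site trions would produce the staggered moment

$$
m_0=\frac{zt^2}{2}\left[\frac1{4v^2}-\frac1{(u+v)^2}\right].\tag{3}
$$

This estimate assumes that the CDW exists. It also says nothing near $u=v$, where $m_0$ is smaller than any fixed order of perturbation theory. The following theorem settles both points.

**Theorem 1.** *Consider the honeycomb, square or $\pi$-flux square lattice with even $L\ge4$. For every $\varepsilon>0$ there is a $c>0$ such that, whenever $0<t\le cv$ and $0\le T\le ct^2/v$,*

$$
D\ge\tfrac32(1-\varepsilon),\qquad m_Q\ge(1-\varepsilon)\,|m_0|\tag{4}
$$

*for all $L$ and all $u\ge0$.*

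The essential feature is that $c$ does not depend on $u$. The two orders thus coexist however small $|u-v|>0$ may be, and also for $u<v$, where the moment changes sign relative to the CDW.

The mechanism is as follows. Virtual hopping gives a CDW domain wall an energy of order $t^2/v$ per bond, and this stabilizes the CDW (SM I and II). The Néel moment is the commutator of an SU(3) generator with a local color-changing operator. A Ward identity therefore expresses it as $u-v$ times a color susceptibility. Color can propagate only along a connected trail of broken trions, so this susceptibility is short ranged (SM III). Every correction to Eq. (3) then carries the same factor $u-v$ as the leading term (SM IV).

We have not evaluated $c$, and we do not claim that $u=6t$ lies in the proven regime. Nevertheless, Eq. (3) suggests an explanation of the reported onset. On the honeycomb lattice at $u=6t$ and $v=5.5t$ it gives $m_0^2\approx10^{-6}$, which would be hard to resolve by finite-size extrapolation.

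*Absence of CSF order.—* We now drop the assumption of strong coupling. Let the lattice be any connected, periodic, bipartite lattice in any dimension, with periodic finite-range hopping. For a local operator $O$, let $\bar O$ be the average of its translates over the torus. Translations may be taken with respect to any enlarged unit cell.

**Theorem 2.** *Let $u\ge0$ and $v>0$, and let $T_L\ge0$ be any bounded sequence of temperatures. If an even local operator $O$ changes some $N_\alpha$ by a definite nonzero amount, then*

$$
\lim_{L\to\infty}\langle\bar O^\dagger\bar O\rangle=0.\tag{5}
$$

Taking $O=c_{x2}c_{x1}$ shows that the CSF order parameter of Refs. [5,7] vanishes for every $U'\neq0$. The theorem also covers extended pairing of any symmetry, pairing of trions, and transverse color order. At $u=v$ an SU(3) rotation turns $\sigma_{x1}-\sigma_{x3}$ into a transverse operator, so $m_Q\to0$ there. In the regime of Theorem 1, the Néel order therefore vanishes at the SU(3) point and nowhere else.

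For the proof, introduce Majorana operators by $c_{x\alpha}=(a_{x\alpha}+ia'_{x\alpha})/2$ if $\epsilon_x=1$, and $c_{x\alpha}=(a'_{x\alpha}+ia_{x\alpha})/2$ if $\epsilon_x=-1$. Let $\theta$ be the antilinear automorphism that exchanges $a$ and $a'$. It acts as $\theta(c_{x\alpha})=-ic_{x\alpha}$, so it leaves each $N_\alpha$ invariant.

Let $\mathcal A$ be the algebra of even local polynomials in the $a$'s, and write $\Pi(Y)=Y\theta(Y)$ for $Y\in\mathcal A$. Since $\sigma_{x\alpha}=ia_{x\alpha}a'_{x\alpha}$,

$$
H=K+\theta(K)-\sum_{x,\alpha<\beta}g_{\alpha\beta}\,\Pi(X_{x\alpha\beta}),\tag{6}
$$

where $g_{\alpha\beta}=|U_{\alpha\beta}|/4$, $X_{x\alpha\beta}=ia_{x\alpha}a_{x\beta}$, and $K=-\frac i2\sum_{\langle xy\rangle,\alpha}t_{xy}a_{x\alpha}a_{y\alpha}$ with $\epsilon_x=1$. Up to a constant, the interaction equals $-\sum_\mu\Pi_\mu$, with vertices

$$
\Pi_\mu=\tfrac14g_{\alpha\beta}\,\Pi(1+\zeta X_{x\alpha\beta}),\qquad\mu=(x,\alpha,\beta,\zeta),\quad\zeta\in\{\pm1,\pm i\}.\tag{7}
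$$

For $Y,Y'\in\mathcal A$ and the normalized trace, we have

$$
\Pi(Y)\Pi(Y')=\Pi(YY'),\qquad\operatorname{tr}\Pi(Y)=|\operatorname{tr}Y|^2\ge0.\tag{8}
$$

Let $\mathcal R$ be the set of $\theta$-invariant elements in the linear span of $\mathcal A\,\theta(\mathcal A)$. Let $\omega$ be any subsequential limit of the torus states, and let $\bar O_n$ be the average of $O$ over a box of side $n$. The key step, proved in SM V, is the following.

**Lemma 1.** *If $v>0$, then for all $Q\in\mathcal R$ and $Y\in\mathcal A$,*

$$
\liminf_{n\to\infty}\ \operatorname{Re}\,\omega\!\left(\bar Q_n^2\,\Pi(Y)\right)\ge0.\tag{9}
$$

The operator $Q$ need not be Hermitian, and this gives the lemma its force.

*Proof of Theorem 2.* On even operators, the translation-invariant state $\omega$ is an average $\int\phi\,d\mu(\phi)$ of ergodic states. In an ergodic state, $\bar O_n$ converges strongly to the number $\phi(O)$ [12]. Equation (9) therefore reads

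$$
\operatorname{Re}\int\phi(Q)^2\,\phi(\Pi(Y))\,d\mu\ge0.\tag{10}
$$

Take $Y=1$ and replace $Q$ by $Q-Q^\dagger\in\mathcal R$. Its expectation is purely imaginary, so Eq. (10) forces it to vanish. Hence $\phi(Q)$ is real for almost every $\phi$.

In particular, $p=\phi(\Pi(Y))$ is real. Now take $Q=h\big(\overline{\Pi(Y)}_k\big)$ with a real polynomial $h$, and let $k\to\infty$. This gives $\int p\,h(p)^2\,d\mu\ge0$ for every $h$. Since $p$ is bounded, polynomial approximation yields

$$
\phi(\Pi(Y))\ge0\quad\text{for almost every }\phi.\tag{11}
$$

Next let $A$ be an odd polynomial in the $a$'s, and put $Z=iA\theta(A)$, which is $\theta$ invariant. If $A_x$ and $Z_x$ denote translates, then $ZZ_x=\Pi(AA_x)$. Averaging Eq. (11) over $x$ gives $\phi(Z)^2\ge0$, so $\phi(Z)$ is real.

By polarization, every even local operator is a complex linear combination of operators $\Pi(Y)$ and $iA\theta(A)$. These are $\theta$ invariant and have real expectations. Thus $\phi(\theta(O))=\phi(O)^*$ almost surely, and

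$$
\lim_{n\to\infty}\omega(\bar O_n^\dagger\bar O_n)=\int|\phi(O)|^2\,d\mu=\lim_{n\to\infty}\omega\!\left(\theta(\bar O_n)\,\bar O_n\right).\tag{12}
$$

The operator $\theta(O)$ changes $N_\alpha$ by the same amount as $O$. The last expectation is therefore zero, because $\omega$ is gauge invariant.

Finally, the torus average $\bar O$ is an average of translates of $\bar O_n$, so $\langle\bar O^\dagger\bar O\rangle\le\langle\bar O_n^\dagger\bar O_n\rangle$ by convexity. Let $L\to\infty$ along any convergent subsequence, and then let $n\to\infty$. This proves Eq. (5). ∎

The argument has a simple reading, in the spirit of the Vafa–Witten argument for parity [13] and the Kubo–Kishi bounds [14]. In the positive expansion (8), a Hermitian operator that is odd under $\theta$ behaves as $i$ times a real random variable. The square of its volume average is then both nonnegative and nonpositive.

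The third color is what brings pairing within reach of this argument. With two colors, the vertices and the hopping generate only a subalgebra of $\mathcal R$. The hypothesis $v>0$ is indeed necessary, since at $v=0$ the Lieb lattice has CSF order [10].

In two dimensions at fixed $T>0$, long-range pairing is already forbidden by bounds of the Koma–Tasaki type [15]. The new content of Theorem 2 lies in the ground state and in three or more dimensions. In particular, the pairing signals of Refs. [5,7] cannot develop into long-range order on cooling. Theorem 2 does not exclude algebraically decaying pair correlations at small $v$. In the regime of Theorem 1 these are excluded too, because Lemma 2 of the SM gives exponential decay.

*Summary.—* We have proved that Néel and CDW orders coexist in the half-filled attractive three-color Hubbard model at strong coupling and low temperature, for every nonzero anisotropy. We have also proved that any coupling to the third color removes CSF long-range order, at all interaction strengths and temperatures. It remains open to prove CDW order when $v\lesssim t$, and to determine how pair correlations decay there.

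## Supplemental Material

Sections I–IV prove Theorem 1. There we set $v=1$ and $t=\lambda\le c$, and we assume $0<T=1/\beta\le c\lambda^2$. The case $T=0$ follows by taking $\beta\to\infty$ at fixed $L$. Constants $C$ may change from line to line, but never depend on $L$, $u$, $\lambda$ or $T$.

### I. The dressed Hamiltonian

We use a finite-range version of the unitary strong-coupling expansion [16]. Up to a constant,

$$
H=H_U+\lambda\sum_{b,\alpha}h_{b\alpha},\qquad H_U=\sum_xe_x,
$$

where $h_{b\alpha}$ moves color $\alpha$ across the bond $b$. Put $h_b=\sum_\alpha h_{b\alpha}$.

The operator $e_x$ vanishes on the empty and triply occupied states, which we call *colorless*. On the six *colored* states it equals $1$ or $(1+u)/2$. If $q_x$ projects on the colored states, then $e_x\ge q_x/2$.

Define $P_X=\prod_{x\in X}(1-q_x)$ and $s_x=\sigma_{x3}$. For $b=\langle xy\rangle$, the projector $\pi_b=(1-s_xs_y)/2$ detects a domain wall. A hop of color $\alpha$ out of a colorless bond costs $\nu_1=\nu_2=1+u$ or $\nu_3=2$. Hence

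$$
S_b=\sum_\alpha\frac{P_bh_{b\alpha}-h_{b\alpha}P_b}{\nu_\alpha}\quad\text{satisfies}\quad[H_U,S_b]=-P_bh_b-h_bP_b.\tag{S1}
$$

Divide the bonds into $z$ perfect matchings. Let $W_k$ be the product of $e^{\lambda S_b}$ over the $k$th matching, and let $W=W_1\cdots W_z$. Conjugating layer by layer gives $\tilde H=W^\dagger HW=H_U+\sum_bV_b$. For $b$ in the $k$th matching,

$$
V_b=\lambda W^\dagger h_bW+W_{>k}^\dagger\left(\int_0^\lambda e^{-\lambda'S_b}[H_U,S_b]\,e^{\lambda'S_b}\,d\lambda'\right)W_{>k},\tag{S2}
$$

where $W_{>k}=W_{k+1}\cdots W_z$.

Each $V_b$ is even, Hermitian, and supported in a ball $X_b$ of fixed radius. It conserves every $N_\alpha$. It is invariant under the exchange $1\leftrightarrow2$ and under the particle–hole map $c_{x\alpha}\to\epsilon_xc^\dagger_{x\alpha}$. It depends on $u$ only through $1/\nu_1\in(0,1]$, so all Taylor remainders in $\lambda$, and their $u$ derivatives, are uniformly bounded. At $u=1$, both $W$ and $\tilde H$ are SU(3) invariant.

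The first-order term of $V_b$ is $\lambda(1-P_b)h_b(1-P_b)$, which is independent of $u$. At second order, hops across two different bonds cannot restore a colorless configuration. The terms involving only $b$ give

$$
\tfrac12\lambda^2P_b[h_b,S_b]P_b=-J(1-\pi_b)P_b,\qquad J=\lambda^2\sum_\alpha\nu_\alpha^{-1}\in\left[\tfrac12\lambda^2,\tfrac52\lambda^2\right].
$$

Therefore $V_b=J(\pi_b-1)+R_b$, where, with $P=P_{X_b}$,

$$
\|R_b\|\le C\lambda,\qquad\|R_bP\|\le C\lambda^2,\qquad\|PR_bP\|\le C\lambda^3.\tag{S3}
$$

Split $R_b$ into blocks with respect to $P$, and use $2\lambda^2y\le\lambda y^2+\lambda^3$ on the off-diagonal blocks. This gives

$$
\pm R_b\le C\Big(\lambda\sum_{x\in X_b}q_x+\lambda^3\Big).\tag{S4}
$$

In Secs. II–IV, $\langle\cdot\rangle$ denotes the Gibbs state of $\tilde H$. A physical observable $O$ is then represented by $W^\dagger OW$.

### II. CDW order

We use a linear form of the energy–entropy balance inequality [12]. For any operator $A$ and real $s$,

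$$
\langle A^\dagger[\tilde H,A]\rangle\ge-T\left(s\langle A^\dagger A\rangle+e^{-s}\|A\|^2\right).\tag{S5}
$$

To see this, let $p_n$ be the Gibbs weights. Apply $y\ge-e^{-y}$ to $y=\beta(E_m-E_n)+s$, multiply by $p_n|A_{mn}|^2$, and sum.

*Colored sites are rare.* Let $\rho=\max_x\langle q_x\rangle$, and take $A=|0\rangle\langle k|$ for a colored state $k$ at one site. Then $\langle A^\dagger[H_U,A]\rangle\le-\frac12\langle A^\dagger A\rangle$.

The local operator $B=\sum_b[V_b,A]$ has norm $O(\lambda)$. On states that are colorless throughout its support, it has norm $O(\lambda^2)$. Hence $\langle B^\dagger B\rangle\le C(\lambda^2\rho+\lambda^4)$. Equation (S5) with $s=\beta/4$ and the Schwarz inequality give

$$
\rho\le C\left(\lambda\rho+\lambda^2\sqrt\rho+Te^{-\beta/4}\right),\qquad\text{so that}\qquad\rho\le C\lambda^4.\tag{S6}
$$

*Domain walls are rare.* Related quantum Peierls arguments appear in Refs. [16,17]. The version here bounds an exponential moment.

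Let $\gamma$ be the set of bonds leaving a region $\Omega$. Put $n=|\gamma|$, $w=\sum_{b\in\gamma}\pi_b$ and $f=e^{\kappa w}$, with $0\le\kappa\le\kappa_0$. Constants in this step may depend on $\kappa_0$. Define

$$
\langle O\rangle_f=\frac{\langle fOf\rangle}{\langle f^2\rangle},\qquad O_f=\tfrac12\left(fOf^{-1}+f^{-1}Of\right).
$$

Consider a map $\mathcal E(O)=\sum_{k=1}^MF_k^\dagger OF_k$ with $\mathcal E(1)=1$ and $M\le C^n$. Sum Eq. (S5) over $A=F_kf$, with $s=2\kappa n+\ln M$. Since $\langle f^2\rangle\ge1$ and $\langle f^2\tilde H\rangle=\langle f\tilde H_ff\rangle$, we obtain

$$
\langle\tilde H_f-\mathcal E(\tilde H)\rangle_f\le CTn.\tag{S7}
$$

The operator $f$ commutes with all $e_x$, $q_x$ and $\pi_b$, and only boundedly many of its factors fail to commute with a given $R_b$. Thus $(R_b)_f$ also satisfies Eqs. (S3) and (S4), and it equals $R_b$ away from $\gamma$.

We apply Eq. (S7) to two maps. Let $\mathcal N_r$ be the sum of $\langle q_x\rangle_f$ over the sites within distance $r$ of $\gamma$, and let $r_0$ exceed the diameters of the balls $X_b$.

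The first map empties every colored site within distance $r$ of $\gamma$. Its operators $F_k$ are products, over these sites, of $1-q_x$ or one of the six operators $|0\rangle\langle k|$. It sends $e_x$ and $q_x$ to zero on these sites, and leaves even operators supported elsewhere unchanged. Since $\mathcal E$ is positive, $\mathcal E(R_b)$ obeys Eq. (S4) as well. Equation (S7) gives

$$
\mathcal N_r\le C_r\left(\lambda\mathcal N_{r+r_0}+\lambda^2n\right).
$$

Starting from the trivial bound $\mathcal N_{3r_0}\le Cn$, two iterations yield $\mathcal N_{r_0}\le C\lambda^2n$.

The second map is the unitary particle–hole transformation restricted to $\Omega$. It sends $\pi_b$ to $1-\pi_b$ for $b\in\gamma$. It fixes all other $\pi_b$, all $e_x$ and $q_x$, and every $R_b$ whose support does not straddle $\gamma$. Equations (S4) and (S7) now give

$$
J\langle2w-n\rangle_f\le C\left(\lambda\mathcal N_{r_0}+\lambda^3n+Tn\right)\le Cc\lambda^2n.
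$$

If $c$ is small enough, then $\langle w\rangle_f\le3n/4$ for all $\kappa\le\kappa_0$. Integrating $\partial_\kappa\ln\langle f^2\rangle=2\langle w\rangle_f$ gives $\langle e^{2\kappa_0w}\rangle\le e^{3\kappa_0n/2}$. Therefore

$$
\Big\langle\prod_{b\in\gamma}\pi_b\Big\rangle\le e^{-\kappa_0n/2}.\tag{S8}
$$

If $s_x\ne s_y$, the domain walls contain a minimal cut $\gamma$ separating $x$ from $y$. On the dual lattice, such a cut is either one contractible loop around $x$ or $y$, or a union of at most three winding loops. In the latter case $n\ge L/C$. In both cases there are at most $C^n$ cuts of size $n$, with $C$ independent of $\kappa_0$.

For any $\varepsilon'>0$, we can thus choose $\kappa_0$ large and then $c$ small, so that $\langle s_xs_y\rangle\ge1-\varepsilon'$ for all $x,y$. Put $\bar s=N^{-1}\sum_xs_x$. All three $\sigma_{x\alpha}$ agree on a colorless site, so Eq. (S6) implies

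$$
\langle\hat D^2\rangle,\ \langle\bar s\hat D\rangle\ge1-\varepsilon'-C\lambda^4.\tag{S9}
$$

Since $\|W^\dagger\hat DW-\hat D\|\le C\lambda$, the first bound in Eq. (4) follows.

### III. Screening of color

The next lemma uses a world-line picture similar to that behind Grover's bound on the Mott gap [18].

**Lemma 2.** *Let $A$ and $B$ be even operators supported in balls of fixed radius around $y$ and $x$. Suppose that $B$ changes $N_1-N_3$ by a definite nonzero amount. Let $O$ be diagonal in the occupation basis, with $\|O\|\le1$. With $\mathcal Z=\operatorname{Tr}e^{-\beta\tilde H}$, the function*

$$
\mathcal G_\tau(A,BO)=\mathcal Z^{-1}\operatorname{Tr}\left[e^{-(\beta-\tau)\tilde H}Ae^{-\tau\tilde H}BO\right]
$$

*satisfies, for small $c$ and $0\le\tau\le\beta$,*

$$
|\mathcal G_\tau(A,BO)|\le C\|A\|\|B\|\,e^{-[\,|x-y|+\min(\tau,\beta-\tau)\,]/C}.\tag{S10}
$$

*The same bound holds with $H$ in place of $\tilde H$.*

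*Proof.* Expand the trace in the $V_b$ about $H_U$, in the occupation basis. Each history consists of *events*, namely insertions of $V_b$, $A$ or $B$. Divide the time circle into slices of length $\ell\in[\ell_0,2\ell_0]$.

A *cell* is a site together with a slice. Call it good if no event touches it and the site is colorless, and bad otherwise. Two cells are adjacent if their slices are equal or consecutive and their sites are within a fixed distance that exceeds all support diameters. Let $\Gamma$ be the connected cluster of bad cells containing $B$.

Every event lies entirely inside or entirely outside $\Gamma$. A site that enters or leaves $\Gamma$ between two slices is colorless at that moment. Hence the total of $n_1-n_3$ on $\Gamma$ can change only at $A$ and $B$. By periodicity in time, $\Gamma$ must contain $A$, so

$$
|\Gamma|\ge\left[\,|x-y|+\min(\tau,\beta-\tau)\,\right]/C,
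$$

with $C$ depending on $\ell_0$.

Fix $\Gamma$, and let $\partial\Gamma$ be the set of good cells adjacent to it. For each slice $k$, also fix the set $\mathcal S_k$ of bonds whose $V_b$ occur inside $\Gamma$. There are at most $C^{|\Gamma|}$ choices of these sets. The sites of $\Gamma$ that no event touches in slice $k$ form a set $\mathcal U_k$, and they must be colored. Moreover,

$$
\sum_k\left(|\mathcal U_k|+C|\mathcal S_k|\right)\ge|\Gamma|-C.
$$

Now sum over all events that avoid $\Gamma\cup\partial\Gamma$. In slice $k$ this produces evolution with a Hamiltonian $H_k$, obtained from $\tilde H$ by deleting the $d_k$ terms $V_b$ that meet $\Gamma\cup\partial\Gamma$. Here $\sum_kd_k\le C|\Gamma|$.

Let $P^{(k)}$ project on states that are colored on $\mathcal U_k$ and colorless on the part of $\partial\Gamma$ in slice $k$. These sites are decoupled in $H_k$, so $P^{(k)}$ commutes with $H_k$ and

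$$
\operatorname{Tr}P^{(k)}e^{-\beta H_k}\le(3e^{-\beta/2})^{|\mathcal U_k|}\operatorname{Tr}e^{-\beta H_k}\le(3e^{-\beta/2})^{|\mathcal U_k|}e^{C\beta\lambda d_k}\mathcal Z.
$$

Apply Hölder's inequality for traces. Use the Schatten exponent $\beta/s$ for each factor $P^{(k)}e^{-sH_k}$, and the operator norm for the events and for $O$. Summing over the numbers and times of the events in $\mathcal S_k$ bounds the contribution to $|\mathcal G_\tau|$ by

$$
\|A\|\|B\|\,e^{C\ell_0\lambda|\Gamma|}\,(3e^{-\ell_0/2})^{\sum_k|\mathcal U_k|}\,(e^{C\ell_0\lambda}-1)^{\sum_k|\mathcal S_k|},
$$

where $C$ is independent of $\ell_0$.

For any $\eta>0$, choosing $\ell_0$ large and then $c$ small makes this at most $C_\eta\|A\|\|B\|\eta^{|\Gamma|}$. The number of clusters of size $n$ containing a given cell is at most $C^n$. Summing over $\Gamma$ with $\eta$ small proves Eq. (S10).

We used only that the $V_b$ are even, local, color conserving and $O(\lambda)$. The proof therefore applies to $H$ as well. ∎

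### IV. Néel order

Let $Y_x=\sigma_{x1}-\sigma_{x3}$ and $Y_x(u)=W^\dagger Y_xW$. The symmetry $1\leftrightarrow2$ gives

$$
\langle W^\dagger\hat mW\hat D\rangle=\frac1{4N}\sum_x\langle Y_x(u)\hat D\rangle.
$$

Let $P$ project on colorless states in the support of $Y_x(u)$. Since $Y_xP=PY_x=0$,

$$
PY_x(u)P=\lambda^2\sum_{b\ni x}\sum_\alpha\nu_\alpha^{-2}\,Ph_{b\alpha}Y_xh_{b\alpha}P+O(\lambda^3).
$$

A hop across $\langle xy\rangle$ requires $s_x=s_y$. It leaves $Y_x=-2s_x$, $0$ or $2s_x$ for $\alpha=1,2,3$, respectively. Therefore

$$
Y_x(u)=Y_x+\lambda^2\chi(u)\sum_{y\sim x}(s_x+s_y)+E_x(u),\qquad\chi(u)=\frac14-\frac1{(1+u)^2}.\tag{S11}
$$

Here $\|E_x\|\le C\lambda$ and $\|PE_xP\|\le C\lambda^3$, and $\partial_uE_x$ obeys the same bounds. Since $\hat D$ commutes with $P$, Eq. (S6) shows that any operator $E$ with these bounds satisfies

$$
|\langle E\hat D\rangle|\le C(\lambda^3+\lambda\sqrt\rho)\le C\lambda^3.
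$$

The middle term of Eq. (S11) contributes exactly $m_0\langle\bar s\hat D\rangle$. We claim that, uniformly in $u$,

$$
\langle W^\dagger\hat mW\hat D\rangle=m_0\left[\langle\bar s\hat D\rangle+O(\lambda|\ln\lambda|^3)\right].\tag{S12}
$$

For $u\ge2$ this is immediate, because $\chi\ge5/36$ and $|\langle Y_x\hat D\rangle|\le2\rho$.

For $0\le u\le2$, put $\delta=u-1$, so that $|\chi|\ge5|\delta|/36$. Subtract from Eq. (S11) its value at $u=1$. The difference $E_x(u)-E_x(1)$ contributes $O(|\delta|\lambda^3)$. It remains to bound $\langle Y_x(1)\hat D\rangle$, where the state is still the Gibbs state at coupling $u$.

The SU(3) generator $G=\sum_yc^\dagger_{y1}c_{y3}$ commutes with $\hat D$, and at $u=1$ it also commutes with $W$ and $\tilde H$. Hence

$$
Y_x(1)=[G,B_x],\qquad B_x=2\epsilon_x\,W^\dagger c^\dagger_{x3}c_{x1}W\big|_{u=1},
$$

$$
[\tilde H(u),G]=[\tilde H(u)-\tilde H(1),G]=\delta\sum_yA_y,
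$$

with bounded local operators $A_y$. Cyclicity of the trace and Duhamel's formula give the Ward identity

$$
\langle Y_x(1)\hat D\rangle=-\delta\sum_y\int_0^\beta\mathcal G_\tau(A_y,B_x\hat D)\,d\tau.\tag{S13}
$$

The operator $c_{x3}^\dagger c_{x1}$ and its adjoint annihilate colorless states, so $B_x=q_xB_xq_x+O(\lambda)$. The same is true of $[\partial_ue_y,G]$, and $V_b(u)-V_b(1)=O(|\delta|\lambda^2)$. Thus $A_y=q_yA_yq_y+O(\lambda^2)$.

The inequality $p_m^{1-s}p_n^s\le p_m+p_n$ for $0\le s\le1$ implies

$$
|\mathcal G_\tau(A,B)|^2\le\langle A^\dagger A+AA^\dagger\rangle\,\langle B^\dagger B+BB^\dagger\rangle.
$$

Together with Eq. (S6), it bounds the integrand of Eq. (S13) by $C\lambda^3$.

Use this bound within a space-time distance $C|\ln\lambda|$ of $B_x$, and use Lemma 2 outside. In two space dimensions the result is

$$
|\langle Y_x(1)\hat D\rangle|\le C|\delta|\lambda^3|\ln\lambda|^3,
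$$

which proves Eq. (S12).

Since $\|\hat D\|\le1$, the Schwarz inequality gives $m_Q\ge|\langle W^\dagger\hat mW\hat D\rangle|$. Equations (S9) and (S12) complete the proof of Theorem 1. ∎

### V. Proof of Lemma 1

We return to the Hamiltonian $H$ at arbitrary coupling, and write $\mathrm{ad}=[H,\cdot\,]$.

*The vertices generate $\mathcal R$.* Let $\mathcal R_0$ be the real unital algebra generated by all $\mathrm{ad}^m\Pi_\mu$ with $m\ge0$. Its elements are $\theta$ invariant. The complex algebra $\mathcal D=\mathcal R_0+i\mathcal R_0$ is stable under $\theta$ and $\mathrm{ad}$.

Summing Eq. (7) over $\zeta$ with weights $\zeta^*$ or $\zeta$ shows that $\mathcal D$ contains $X_{x13}$, $X_{x23}$ and their images under $\theta$. This is where $v>0$ enters. Taking products, $\mathcal D$ contains all on-site bilinears in $a$ and all on-site bilinears in $a'$.

By Eq. (6), $\mathrm{ad}(a_{x1}a_{x2})$ differs from $[K,a_{x1}a_{x2}]$ by products of such bilinears. Hence $\mathcal D$ contains

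$$
[K,a_{x1}a_{x2}]\propto\sum_{y\sim x}t_{xy}\,(a_{y1}a_{x2}+a_{x1}a_{y2}).
$$

For a fixed neighbor $y$, the commutator of this sum with $a_{y1}a_{y3}$ is $-2t_{xy}a_{y3}a_{x2}$. Multiplying by on-site bilinears gives every $a_{x\alpha}a_{y\beta}$ on that bond. Products along paths then give every bilinear in $a$, because the lattice is connected.

Thus $\mathcal D$ contains $\mathcal A$ and $\theta(\mathcal A)$. If $Q=Q_1+iQ_2$ is $\theta$ invariant and $Q_1,Q_2\in\mathcal R_0$, then $Q_2=0$. Therefore $\mathcal R\subset\mathcal R_0$.

*A positive measure.* Work at finite $L$ and finite $\beta\ge\beta_0>0$. All bounds will be uniform in $L$ and $\beta$, so they extend to $T=0$ and to $\omega$.

Expand $\langle\Pi(Y)\rangle$ in the vertices $\Pi_\mu$ about $K+\theta(K)$. Since $e^{-s(K+\theta(K))}=\Pi(e^{-sK})$, every term is nonnegative by Eq. (8). The expansion thus defines a finite positive measure $\mathsf w$ on finite sets of points $(\mu,\tau)$.

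Resumming the unspecified points shows that the density of $k$ distinct points at times $\tau_1<\dots<\tau_k$ is

$$
\langle\Pi_{\mu_k}(\tau_k)\cdots\Pi_{\mu_1}(\tau_1)\,\Pi(Y)\rangle,\qquad\Pi_\mu(\tau)=e^{\tau H}\Pi_\mu e^{-\tau H}.\tag{S14}
$$

For finite-range interactions, $\|\mathrm{ad}^m\Pi_\mu\|\le C^{m+1}m!$ [12], and this operator has range $O(m)$. For $|\tau|$ below a fixed $\tau_0$, the Taylor series of $\Pi_\mu(\tau)$ therefore converges uniformly in $L$. In particular, commutators between such operators tend to zero with their spatial separation.

*Representing $Q$ by a random variable.* Write $Q$ as a real linear combination of monomials $\mathrm{ad}^{m_k}\Pi_{\mu_k}\cdots\mathrm{ad}^{m_1}\Pi_{\mu_1}$. Fix $0<\eta<\min(\tau_0,\beta_0)$.

For each monomial, choose smooth probability densities $\psi_1,\dots,\psi_k$ supported in disjoint subintervals of $(0,\eta)$, in increasing order. Put $\varphi_j=(-1)^{m_j}\psi_j^{(m_j)}$, where the superscript denotes a derivative. Replace each factor $\mathrm{ad}^{m_j}\Pi_{\mu_j}$ by $\int\varphi_j(\tau)\Pi_{\mu_j}(\tau)\,d\tau$. Integration by parts shows that the resulting operator $Q^\eta$ satisfies $\|Q^\eta-Q\|\le C\eta$.

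In the same polynomial, replace each factor instead by the sum of $\varphi_j(\tau)$ over the points $(\mu_j,\tau)$ of the random set. This defines a *real* random variable $\xi$, with translates $\xi_x$.

If $x$ and $y$ are far apart, $\xi_x$ and $\xi_y$ involve different vertex labels, and hence distinct points. By Eq. (S14), $\int\xi_x\xi_y\,d\mathsf w$ is then the expectation of the time-ordered product of $Q_x^\eta$ and $Q_y^\eta$, multiplied by $\Pi(Y)$. Undoing the time ordering costs only distant commutators. Thus, at fixed $\eta$,

$$
\int\xi_x\xi_y\,d\mathsf w=\langle Q_x^\eta Q_y^\eta\,\Pi(Y)\rangle+o(1)\qquad\text{as }|x-y|\to\infty.
$$

For nearby $x$ and $y$, some points may coincide. The integral is then still a finite sum of integrals of densities (S14), so it is bounded by a constant depending on $\eta$.

Averaging $x$ and $y$ over a box of side $n$ gives

$$
0\le\int\bar\xi_n^{\,2}\,d\mathsf w\le\operatorname{Re}\langle\bar Q_n^2\,\Pi(Y)\rangle+C\eta+r_\eta(n),
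$$

where $r_\eta(n)\to0$ as $n\to\infty$, uniformly in large $L$ and in $\beta\ge\beta_0$. Taking $L\to\infty$, then $n\to\infty$, and finally $\eta\to0$ proves Eq. (9). ∎

## References

[1] Á. Rapp, G. Zaránd, C. Honerkamp, and W. Hofstetter, Phys. Rev. Lett. **98**, 160405 (2007); Y. Okanami, N. Takemori, and A. Koga, Phys. Rev. A **89**, 053622 (2014).

[2] A. Koga and H. Yanatori, arXiv:1612.06384.

[3] J. Mongkolkiattichai, L. Liu, S. Dasgupta, K. R. A. Hazzard, and P. Schauss, arXiv:2503.05687.

[4] H. Xu *et al.*, Phys. Rev. Res. **5**, 023180 (2023); J. Stepp, E. Ibarra-García-Padilla, R. T. Scalettar, and K. R. A. Hazzard, Phys. Rev. Lett. **136**, 250402 (2026).

[5] X. Li and Y. Wang, Phys. Rev. B **110**, 115105 (2024), arXiv:2205.10225.

[6] X. Li, Y. Li, Q. Fu, and Y. Wang, Phys. Rev. A **112**, 063319 (2025).

[7] X. Li and Y. Wang, arXiv:2608.08178.

[8] H. Yoshida and H. Katsura, Phys. Rev. Lett. **126**, 100201 (2021).

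[9] B. Fauseweh, arXiv:2612.34872.

[10] S.-Q. Shen and Z.-M. Qiu, Phys. Rev. Lett. **71**, 4238 (1993); Y. Goto, T. Koma, and H. Yoshida, arXiv:2509.19780.

[11] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); A. Jaffe and F. L. Pedrocchi, Ann. Henri Poincaré **16**, 189 (2015); Z. C. Wei, C. Wu, Y. Li, S. Zhang, and T. Xiang, Phys. Rev. Lett. **116**, 250601 (2016).

[12] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer), Secs. 4.3, 5.3 and 6.2.

[13] C. Vafa and E. Witten, Phys. Rev. Lett. **53**, 535 (1984).

[14] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[15] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[16] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); see also R. Kotecký and D. Ueltschi, Commun. Math. Phys. **206**, 289 (1999).

[17] C. Yin and A. Lucas, arXiv:2603.13212.

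[18] T. Grover, arXiv:2612.19847.
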